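\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}

\begin{document}

\title[Multiple membranes in higher dimensions]{Blow-up profiles of the multiple membranes problem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savin and Yu classified the blow-up profiles of the multiple membranes problem in the plane. We prove that their classification holds in every dimension and for any number of membranes, provided the differences of consecutive forces decay at a fast enough geometric rate away from the largest one. For arbitrary non-degenerate forces we show that no other homogeneous solutions accumulate at these profiles, and we prove a half-space theorem. All three results rest on one stability inequality.
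\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $N$-membranes problem concerns minimisers of
$$\int_\Omega\sum_{j=1}^N\big(|\nabla u_j|^2+2f_ju_j\big)\,dx,\qquad \Omega\subset\R^d,\quad d\ge2,$$
with given boundary data, under the constraint $u_1\ge u_2\ge\dots\ge u_N$. It was introduced by Chipot and Vergara-Caffarelli \cite{CV}. There are $N-1$ contact sets $\Lambda_k=\{u_k=u_{k+1}\}$ and $N-1$ free boundaries $\Gamma_k=\partial\{u_k>u_{k+1}\}$, and these interact where they meet. Throughout the paper the forces $f_j$ are constants which satisfy the
$$\text{Non-degeneracy assumption (ND):}\qquad a_k:=f_k-f_{k+1}>0\quad\text{for all }k.$$

Savin and Yu \cite{SY1} proved that minimisers are $C^{1,1}$. They also proved that, once the average of the membranes is subtracted, every blow-up at a point of $\bigcap_k\Gamma_k$ is a \emph{cone}. By this we mean a solution in $\R^d$ which is homogeneous of degree $2$ and has $0\in\bigcap_k\Gamma_k$. We call a cone \emph{standard} if each $\Lambda_k$ is either a null set or a half-space, and $\Gamma_k=\Gamma_{k+1}$ whenever $\Lambda_k$ and $\Lambda_{k+1}$ are both half-spaces. We call it \emph{connected} if no $\Lambda_k$ is null. A connected standard cone has the form
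\begin{equation}\label{form}
u_j(x)=P(x)+\alpha_j^+(x\cdot e)_+^2+\alpha_j^-(x\cdot e)_-^2,
\end{equation}
with a unit vector $e$ and a quadratic form $P$.

For $N=2$ every cone is standard, by Caffarelli's theory of the obstacle problem \cite{Caf}. The classification theorem \cite[Theorem 1.4]{SY1} says that the same is true for all $N$ when $d=2$. It is the starting point of the planar regularity theory in \cite{SY3}. Its proof selects a shortest arc on the unit circle, and has no evident counterpart on a sphere. In higher dimensions the free boundaries near several types of standard cones were studied for $N=3$ in \cite{SY2}, where the existence of other cones was left open. For a related model of Alt--Phillips type, one-dimensional cones were recently classified in \cite{Ma}.

Our main result is a complete classification with no restriction on $N$ or $d$. It applies to forces which satisfy, for some index $k_0$, the
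$$\text{Lacunarity assumption (L$_\eta$):}\qquad a_{k+1}\le\eta a_k\ \text{ for }k\ge k_0,\qquad a_{k-1}\le\eta a_k\ \text{ for }k\le k_0.$$

\begin{thm}\label{T1}
For every $N$ and $d$ there is $\eta>0$ such that, under (ND) and (L$_\eta$), every cone of the $N$-membranes problem in $\R^d$ is standard.

In particular, every connected cone is given by \eqref{form}, and its $N-1$ free boundaries are one and the same hyperplane.
\end{thm}

The theorem assumes no symmetry, flatness or energy bound on the cone. The other two results hold for all forces satisfying (ND).

\begin{thm}\label{T2}
Suppose that a sequence of cones converges locally uniformly to a standard cone, and that their forces converge to forces satisfying (ND). Then all but finitely many of these cones are standard.

Consequently, the set of forces satisfying (ND) for which every cone in $\R^d$ is standard is open.
\end{thm}

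\begin{thm}\label{T3}
Under (ND) there is $\delta>0$, depending on $N$, $d$ and the forces, with the following property. Suppose that, for some unit vector $e$, each free boundary of a cone is contained in one of the two sets $\{x\cdot e\ge-\delta|x|\}$ and $\{x\cdot e\le\delta|x|\}$. Then the cone is standard.
\end{thm}

One would like to remove (L$_\eta$) from Theorem \ref{T1}. We have neither proved nor disproved that statement. Theorems \ref{T2} and \ref{T3} show that a counterexample cannot bifurcate from the known cones, and that every hyperplane through the origin must be crossed by one of its free boundaries.

The proofs use the contact forces $\mu_k$ between consecutive membranes. Given a hyperplane, Proposition \ref{stab} bounds the distance from $\mu=(\mu_k)$ to a function that is constant on each side. The bound is a sum of products $|b_k||\tau_k|$, where $b_k$ measures the tilt of $u_k-u_{k+1}$ and $\tau_k$ is a moment of $\mu_k$. This moment can be computed on either side of the hyperplane. Under (L$_\eta$) it is small on one of the two sides, and the bound can be absorbed. For general forces it cannot be absorbed in this way, and we need a cubic identity for solutions on the line.

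Some ingredients come from earlier work. Comparing the directional derivatives of a homogeneous solution with the first spherical harmonics is a familiar device for scalar problems, see \cite{CKS}. Lemma \ref{convex} adapts Caffarelli's convexity argument \cite{Caf}. The description of a nearly flat solution by a family of solutions on the line, and the obstruction which this produces, are due to Savin and Yu, for $N=3$ in \cite{SY2} and for $d=2$ in \cite{SY3}. Proposition \ref{line} shows that the obstruction is present for all $N$ and $d$.

Section 2 collects basic properties of cones, and Section 3 contains the stability inequality. Theorem \ref{T1} is proved in Section 4, and Theorems \ref{T2} and \ref{T3} in Section 5. In Sections 2--4 the constants $c,C$ in estimates for a single cone depend only on $N$ and $d$, and not on the forces.

\section{Contact forces and cones}

Let $n=N-1$. For $1\le k\le n$ set
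$$w_k=u_k-u_{k+1},\qquad \mu_k=\sum_{j\le k}(f_j-\Delta u_j).$$
Let $G$ be the $n\times n$ matrix with $(G\mu)_k=2\mu_k-\mu_{k-1}-\mu_{k+1}$, where $\mu_0=\mu_N=0$. The first $k$ membranes can be raised together anywhere, and lowered together in $\{w_k>0\}$. Hence the Euler--Lagrange system is
\begin{equation}\label{sys}
\Delta w=a-G\mu,\qquad w_k\ge0,\quad\mu_k\ge0,\quad w_k\mu_k=0 .
\end{equation}
From now on we refer to $w$ as the solution. We write $\langle v,v'\rangle=v\cdot G^{-1}v'$ and $U=G^{-1}w$, so that $\Delta U=G^{-1}a-\mu$.

For $I\subset\{1,\dots,n\}$ let $\mu^I$ be the vector which vanishes outside $I$ and for which $g^I:=a-G\mu^I$ vanishes on $I$. A \emph{block} of $I$ is a maximal set of consecutive indices in $I$. The restriction of $G$ to a block has an inverse with positive entries. Therefore
\begin{equation}\label{size}
\begin{aligned}
&c\max_{l\in J}a_l\le\mu^I_k\le C\max_{l\in J}a_l&&\text{if $k$ lies in the block $J$},\\
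&g^I_k=a_k+\mu^I_{k-1}+\mu^I_{k+1}&&\text{if }k\notin I.
\end{aligned}
\end{equation}
In the first case $\mu_k^I$ depends on $I$ only through $J$. Since $\Delta w_k=0$ a.e.\ on $\Lambda_k$, we have for a.e.\ $x$
$$\mu(x)=\mu^{I(x)},\qquad\Delta w(x)=g^{I(x)},\qquad\text{where }I(x)=\{k:w_k(x)=0\}.$$
In particular $w_k$ is subharmonic, and $\Delta w_k\ge a_k$ in $\{w_k>0\}$.

Now let $w$ be a cone, and let $\Sp$ be the unit sphere. Integrals and norms are taken on $\Sp$ unless stated otherwise. The Harnack inequality and \cite[Theorem 1.1]{SY1} give $|D^2w|\le C\max_k a_k$. The usual non-degeneracy argument gives $\max_\Sp w_k\ge a_k/(2d)$, and so by subharmonicity
\begin{equation}\label{nd}
\int w_k\ge ca_k.
\end{equation}
Thus a sequence of cones whose forces converge to forces satisfying (ND) has a subsequence which converges to a cone.

On $\Sp$ we have $\Delta w=(\Delta_\Sp+2d)w$. It follows that
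\begin{equation}\label{iso}
\int\mu_k\,q=0\qquad\text{for every harmonic quadratic form }q.
\end{equation}

\begin{rem}\label{split}
If $\Lambda_k$ is null, then $\mu_k=0$ and the system splits. More precisely, for each maximal set $J$ of consecutive indices with non-null contact sets, $(w_k)_{k\in J}$ is a connected cone of the problem with $|J|+1$ membranes. The cone $w$ is standard if and only if all these pieces are standard.

A cone is standard if $\mu$ is constant on each side of a hyperplane through the origin. Indeed, if $\Lambda_k$ is not null, then $w_k$ vanishes on exactly one side $\{x\cdot e_k>0\}$. Its Laplacian is a positive constant on the other side, so by unique continuation it is a positive multiple of $(x\cdot e_k)_-^2$.

In any standard cone $\mu_k=m_k\chi_{\{x\cdot e_k>0\}}$ with $m_k\ge0$. If $m_k=0$, then
\begin{equation}\label{inactive}
w_k=P_k+\tfrac12m_{k-1}(x\cdot e_{k-1})_+^2+\tfrac12m_{k+1}(x\cdot e_{k+1})_+^2
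\end{equation}
for a quadratic form $P_k$ with $\Delta P_k=a_k$.
\end{rem}

For $\R^n$-valued functions on $\Sp$ define
$$Q(\varphi,\psi)=\int\langle\nabla_\Sp\varphi,\nabla_\Sp\psi\rangle-(d-1)\langle\varphi,\psi\rangle,\qquad Q(\varphi)=Q(\varphi,\varphi).$$

\begin{lem}\label{Qneg}
If $w$ is a cone and $\xi\in\R^d$, then $Q(\partial_\xi w)\le0$.
\end{lem}

\begin{proof}
Let $(\tilde w,\tilde\mu)$ be a translate of $(w,\mu)$ and let $\Phi=\tilde w-w$. As observed in \cite[Section 2]{SY3},
$$\langle\Phi,\Delta\Phi\rangle=\tilde w\cdot\mu+w\cdot\tilde\mu\ge0.$$
Passing to the limit in difference quotients, we find that $\varphi=\partial_\xi w$ satisfies $\Delta\langle\varphi,\varphi\rangle\ge2\langle\nabla\varphi,\nabla\varphi\rangle$ in distributions. We test this with a radial function. Since $\varphi$ is homogeneous of degree $1$, we obtain
$$d\int\langle\varphi,\varphi\rangle\ge\int\langle\nabla_\Sp\varphi,\nabla_\Sp\varphi\rangle+\langle\varphi,\varphi\rangle .\qedhere$$
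\end{proof}

\begin{lem}\label{convex}
If $w$ is a cone, then every $U_k$ is convex.
\end{lem}

\begin{proof}
Fix a unit vector $\xi$. The vector $\rho=G^{-1}(1,\dots,1)$ has positive entries. Let $\kappa$ be the least number such that $\Phi_k:=\partial_{\xi\xi}U_k+\kappa\rho_k\ge0$ a.e.\ for all $k$, and suppose that $\kappa>0$. Choose $k$ with $\operatorname{ess\,inf}\Phi_k=0$. We have
\begin{equation}\label{conc}
\partial_{\xi\xi}w_k=(G\Phi)_k-\kappa\le2\Phi_k-\kappa,
\end{equation}
so $\Phi_k\ge\kappa/2$ a.e.\ on $\Lambda_k$. In $\{w_k>0\}$ the function $\Phi_k$ is harmonic, and this set must contain points $x_i$ with $\Phi_k(x_i)\to0$.

Let $r_i=\operatorname{dist}(x_i,\Lambda_k)$. Along a subsequence, $r_i^{-2}w_k(x_i+r_i\,\cdot)$ converges in $C^1_{loc}(\R^d)$ to some $v\ge0$ with $\Delta v\ge a_k$ in $B_1$. Also $\Phi_k(x_i+r_i\,\cdot)$ converges weakly-$*$ to a non-negative function, which is harmonic in $B_1\cup\{v>0\}$ and vanishes at $0$. This function therefore vanishes on a component $D$ of $\{v>0\}$, and \eqref{conc} gives $\partial_{\xi\xi}v\le-\kappa$ in $D$. A maximal segment in $D$ parallel to $\xi$ is then bounded, and $\partial_\xi v$ is strictly decreasing along it. But $\nabla v=0$ at both of its ends, a contradiction.
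\end{proof}

\section{A stability inequality}

Let $w$ be a cone and $e$ a unit vector. Write $t=x\cdot e$, $x'=x-te$ and $\Sigma=\Sp\cap\{t=0\}$. We denote the gradient and the Laplacian in $x'$ by $\nabla'$ and $\Delta'$, and we call the half-spaces $\{\pm t>0\}$ the two \emph{sides}.

\begin{defi}
The \emph{tilts} $b_k\in e^\perp$ and the \emph{moments} $\tau_k\in e^\perp$ are given by
$$\int\big(w_k-|t|\,b_k\cdot x'\big)\,x'=0,\qquad\tau_k=\int\mu_k|t|\,x'.$$
We set $Z_k=|t|\,b_k\cdot x'$ and $\Theta=\sum_k|b_k||\tau_k|$.
\end{defi}

The components of $tx'$ are harmonic. So by \eqref{iso}, for either choice of sign,
\begin{equation}\label{oneside}
\tau_k=2\int_{\{\pm t>0\}}\mu_k|t|\,x'.
\end{equation}
Note also that $b_k=0$ if $\int w_k\,x$ is a multiple of $e$.

\begin{prop}\label{stab}
There are index sets $I^+,I^-$ and a vector $q$ of harmonic quadratic forms with the following property. Put $\mu^0=\mu^{I^\pm}$ and $p=\frac12t^2g^{I^\pm}$ on $\{\pm t>0\}$, and
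$$F=\mu-\mu^0,\qquad X=\|tF\|_{L^2},\qquad E=w-p-Z-q.$$
Then
$$X+\|E\|_{H^1}+\|\nabla\nabla'E\|_{L^2}\le C\,\Theta^{1/2}.$$
\end{prop}

\begin{proof}
\emph{Step 1: tangential derivatives.} On $\Sp$ we have
$$(\Delta_\Sp+d-1)|t|=2\delta_\Sigma,\qquad(\Delta_\Sp+2d)(|t|x')=2x'\delta_\Sigma,$$
where $\delta_\Sigma$ is the surface measure on $\Sigma$. The second formula gives $2\int_\Sigma U_kx'=-\tau_k$. Let $\xi\perp e$ be a unit vector. By homogeneity and the divergence theorem, $\int_\Sigma\partial_\xi U_k=d\int_\Sigma U_k\,x\cdot\xi$. The first formula now gives $Q(\partial_\xi Z)=0$ and
$$Q(\partial_\xi w,\partial_\xi Z)=-2\sum_k(b_k\cdot\xi)\int_\Sigma\partial_\xi U_k=d\sum_k(b_k\cdot\xi)(\tau_k\cdot\xi).$$
By Lemma \ref{Qneg}, $Q(\partial_\xi(w-Z))\le2d\,\Theta$.

The choice of $b_k$ gives $\int\partial_\xi(w-Z)=(d+1)\int(w-Z)\,x\cdot\xi=0$. The integral $\int x_j\partial_i(w-Z)$ is symmetric in $i$ and $j$. So there is a vector $P$ of quadratic forms such that the first derivatives of $h=w-Z-P$ are orthogonal to linear functions. Linear functions lie in the kernel of $Q$, and $\partial_\xi h$ contains only spherical harmonics of degree at least $2$. On these $Q$ is coercive, and therefore
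\begin{equation}\label{tang}
\|\nabla'h\|_{L^2}+\|\nabla\nabla'h\|_{L^2}\le C\Theta^{1/2}.
\end{equation}

\emph{Step 2: the normal derivative.} We work in the cylinder $\{|x'|<1,\ 0<t<1\}$. For homogeneous functions, the $L^2$ norm there is comparable to the $L^2$ norm on the upper hemisphere. Let $\psi=\partial_th$, and let $\bar\psi(t)$ be its average in $x'$. By \eqref{tang} and the Poincar\'e inequality, $\|\psi-\bar\psi\|_{L^2}\le C\Theta^{1/2}$. Euler's relation reads
\begin{equation}\label{euler}
t\partial_t\psi-\psi=-x'\cdot\nabla'\psi.
\end{equation}
Hence $R=t\bar\psi'-\bar\psi$ satisfies $\|R\|_{L^2(0,1)}\le C\Theta^{1/2}$. With $c^+=\bar\psi(1)$,
$$|\bar\psi(t)-c^+t|=\Big|t\int_t^1\frac{R(s)}{s^2}\,ds\Big|\le\int_t^1\frac{|R(s)|}{s}\,ds.$$
Hardy's inequality, followed by another use of \eqref{euler}, gives
\begin{equation}\label{normal}
\|\partial_th-c^+t\|_{L^2}+\|t(\partial_{tt}h-c^+)\|_{L^2}\le C\Theta^{1/2}\qquad\text{on }\{t>0\}.
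\end{equation}
The same holds on $\{t<0\}$ with a constant vector $c^-$.

\emph{Step 3: conclusion.} Define $\bar\mu^\pm$ by $G\bar\mu^\pm=a-\Delta P-c^\pm$. On each side $Z$ is harmonic, so $G(\bar\mu^\pm-\mu)=\partial_{tt}h-c^\pm+\Delta'h$. Thus $\|t(\mu-\bar\mu^\pm)\|_{L^2}\le C\Theta^{1/2}$.

Among the finitely many vectors $\mu^I$, let $\mu^{I^\pm}$ be closest to $\bar\mu^\pm$. Then $|\mu^{I^\pm}-\bar\mu^\pm|\le|\mu-\bar\mu^\pm|$ a.e. So both $X$ and $|\mu^{I^\pm}-\bar\mu^\pm|$ are at most $C\Theta^{1/2}$. Finally, with $q=P-\frac12t^2\Delta P$ we have
$$E=h-\tfrac12c^\pm t^2+\tfrac12t^2G(\mu^0-\bar\mu^\pm),$$
and the bounds on $E$ follow from \eqref{tang}, \eqref{normal} and homogeneity.
\end{proof}

By Remark \ref{split}, the cone is standard if $X=0$. We next bound $\Theta$ in terms of $X$. We say that an index $k$ is \emph{closed} on the side $\{\pm t>0\}$ if $k\in I^\pm$, and \emph{open} there otherwise. These words always refer to $I^\pm$, and not to $w$ itself. Set
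$$m_k=\max_\pm\mu_k^{I^\pm},\qquad g_k=\max_\pm g_k^{I^\pm},\qquad\hat m_k=m_k+X,\qquad\hat g_k=g_k+X.$$

\begin{lem}\label{cross}
Suppose that $X>0$. Then
\begin{equation}\label{mass}
\|F_k\|_{L^1}\le C(\hat m_kX^2)^{1/3},\qquad|b_k|\le C\|(GF)_k\|_{L^1}\le C(\hat g_kX^2)^{1/3},
\end{equation}
and $|\tau_k|\le CX^{4/3}\hat m_k^{1/6}(\hat m_k+\hat g_k)^{-1/2}$. Consequently
\begin{equation}\label{contrast}
|b_k||\tau_k|\le CX^2\,\frac{\hat m_k^{1/6}\,\hat g_k^{1/3}}{(\hat m_k+\hat g_k)^{1/2}}\le CX^2.
\end{equation}
\end{lem}

\begin{proof}
Let $\phi$ be orthogonal to the harmonic quadratic forms, with $\phi\ge-M$ and $\|t\phi\|_{L^2}\le CX$. Splitting at $|t|=\epsilon$, we get
$$\int\phi_-\le CM\epsilon+CX\epsilon^{-1/2}\qquad\text{for all }\epsilon>0,$$
so $\int\phi_-\le C(MX^2)^{1/3}$. Testing with $|x|^2-dt^2$ gives $\int\phi=d\int t^2\phi\le CX$. Hence $\|\phi\|_{L^1}\le C((M+X)X^2)^{1/3}$.

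Both $\mu$ and $\mu^0$ satisfy \eqref{iso}. So this estimate applies to $F_k\ge-m_k$, and to $-(GF)_k=\Delta w_k-\Delta p_k\ge-g_k$. Since $(d+1)\int w_kx'=-\int(GF)_kx'$, we obtain \eqref{mass}.

Let $A=\max\{m_k,g_k\}$.

\emph{Claim: on one of the sides, $|F|\ge cA$ wherever $F_k\ne0$.} If $A=g_k$, take a side where $\Delta p_k=g_k$. There $F_k\ne0$ means that $k\in I(x)$, and then $(GF)_k=g_k$. If $A=m_k$, take a side where $\mu^0_k=m_k$, and let $J$ be the block of $k$ on this side. If $F_k(x)\neq0$, then $J$ is not a block of $I(x)$. So either some $l\in J$ is missing from $I(x)$ and $|F_l|=\mu_l^0$, or some $l$ adjacent to $J$ belongs to $I(x)$ and $(GF)_l=\Delta p_l$. Both quantities are at least $cm_k$ by \eqref{size}. This proves the Claim.

We compute $\tau_k$ on this side, using \eqref{oneside} with $F_k$ in place of $\mu_k$. On this side $\int t^2|F_k|\le CX^2/A$, so the Cauchy--Schwarz inequality gives
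$$|\tau_k|\le CXA^{-1/2}\|F_k\|_{L^1}^{1/2}.$$
This is the stated bound if $A\ge X$. If $A\le X$, we use $|\tau_k|\le CX$ instead.
\end{proof}

In particular $X^2$ and $\Theta$ are comparable, and
\begin{equation}\label{EX}
\|E\|_{H^1}+\|\nabla\nabla'E\|_{L^2}\le CX.
\end{equation}
The fraction in \eqref{contrast} is small when $\hat m_k/\hat g_k$ is either very small or very large. This is how lacunarity will be used.

\section{Classification for lacunary forces}

In this section and the next we consider sequences of cones with $X>0$. We omit the index of the sequence, pass to subsequences freely, and write $A\ll B$ if $A/B\to0$. We begin with the indices which have the same status on the two sides.

\begin{lem}\label{types}
(i) If $k$ is closed on both sides, then $a_k\le CX$.

(ii) Suppose that, along a sequence of cones, $k$ is open on both sides, $X\ll a_k$, and $\min_\pm g_l^{I^\pm}\le Ca_k$ for all $l$. Then $\mu_k\equiv0$ for all but finitely many of the cones.
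\end{lem}

\begin{proof}
(i) Here $p_k=0$, so $2d\int w_k=\int\Delta w_k\le CX$ by \eqref{mass}. Now apply \eqref{nd}.

(ii) We first show that $\|E\|_{L^\infty}\ll a_k$. For each $l$, Green's formula on a hemisphere gives
$$\int_\Sigma w_l+(d+1)\int_{\{\pm t>0\}}|t|\,w_l=\int_{\{\pm t>0\}}|t|\,\Delta w_l\le C\big(g_l^{I^\pm}+X\big).$$
Hence $\int_\Sigma w_l\le Ca_k$. On $\Sigma$ we have $q=w-E$, so \eqref{EX} gives $|\nabla'\nabla'q|\le Ca_k$. Both $p$ and $Z$ are affine in $x'$. By Lemma \ref{convex}, the components of $a_k^{-1}G^{-1}E$ are therefore uniformly semiconvex in $x'$. By \eqref{EX} and the trace inequality, they tend to $0$ in $L^2$ on the discs $\{|x'|<2,\ t=t_0\}$, uniformly in $|t_0|\le1$. Uniformly semiconvex functions which tend to $0$ in $L^2$ do so locally uniformly. This proves the assertion.

Say that $g_k$ is attained on $\{t>0\}$. Then $p_k\ge\frac14a_kt^2+\frac14g_kt_+^2$, and $Z_k=2t_+b_k\cdot x'-t\,b_k\cdot x'$. Since $g_k\ge a_k\ge X$, estimate \eqref{mass} gives on $\Sp$
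$$\tfrac14g_kt_+^2+2t_+b_k\cdot x'\ge-4|b_k|^2/g_k\ge-CX.$$
Thus $w_k\ge\frac14a_kt^2+(q_k-t\,b_k\cdot x')-o(a_k)$. We integrate this against $\mu_k$ and use \eqref{iso}:
$$0=\int\mu_kw_k\ge\Big(\frac1{4d}-o(1)\Big)a_k\int\mu_k.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Assumption (L$_\eta$) passes to any set of consecutive indices. By Remark \ref{split} it is therefore enough to treat connected cones. Suppose that there is a sequence of connected, non-standard cones with $\eta\to0$. We may assume that $k_0$ is fixed and that $a_{k_0}=1$. After a rotation, $\int w_{k_0}x$ is a multiple of a fixed vector $e$, so that
$$b_{k_0}=0.$$
We have $X>0$. We may also assume that $I^\pm$ are fixed, and that all ratios between the numbers $X,a_1,\dots,a_n$ converge in $[0,\infty]$. In this proof $C$ may depend on the sequence. Reversing the order of the indices preserves \eqref{sys}, so we only write out the arguments for indices larger than $k_0$.

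\emph{Step 1: $X\to0$.} In $\{w_{k_0}>0\}$ we have $|\mu|\le C\eta$ and $\Delta w_{k_0}=1+O(\eta)$, by \eqref{size}. So $w_{k_0}$ converges to a homogeneous solution $v\ge0$ of $\Delta v=\chi_{\{v>0\}}$, and $v\not\equiv0$ by \eqref{nd}. By \cite{Caf}, $v$ is either a quadratic form or $\frac12(x\cdot e')_+^2$ for a unit vector $e'$.

In the first case \eqref{iso} gives $0=\int\mu_{k_0}w_{k_0}\ge(\frac1{2d}-o(1))\int\mu_{k_0}$, which contradicts connectedness. In the second case $e'=\pm e$, because $b_{k_0}=0$. Then $\mu\to0$ in $L^1$ on the side $\{v>0\}$, and all $\tau_k\to0$ by \eqref{oneside}. The tilts are bounded, so $\Theta\to0$ and $X\to0$.

Let
$$K=\{k:X\ll a_k\}.$$
This is a set of consecutive indices containing $k_0$. Let $j$ be its largest element. Then
\begin{equation}\label{below}
a_k\le CX\ \text{ for }k\ge j+1,\qquad a_k\ll X\ \text{ for }k\ge j+2.
\end{equation}

\emph{Step 2: every $k\in K$ is closed on exactly one side.} By Lemma \ref{types}(i), every index in $K$ is open on at least one side. Suppose that some are open on both sides, and let $k$ be one of them with the largest $a_k$. We check that $\min_\pm g_l^{I^\pm}\le Ca_k$ for every $l\ge k_0$.

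If $l$ is closed on some side, the minimum is zero. If $l>j$, take a side where $j$ is open. There $\Delta p_l\le CX$ by \eqref{size} and \eqref{below}. In the remaining case $l\in K$ is open on both sides, so $a_l\le a_k$. Then $\Delta p_l\le Ca_l$ on a side where $l-1$ is open if $l>k_0$, and on both sides if $l=k_0$.

Lemma \ref{types}(ii) now gives $\mu_k\equiv0$, which contradicts connectedness.

\emph{Step 3: $|b_k||\tau_k|\ll X^2$ for $k_0<k\le j$.} We use \eqref{size}. If $k$ and $k-1$ are closed on the same side, then $m_k\ge ca_{k-1}$ and $g_k\le Ca_k$. If they are closed on opposite sides, then $g_k\ge ca_{k-1}$ and $m_k\le Ca_k$. Since $X\ll a_k\ll a_{k-1}$, the fraction in \eqref{contrast} tends to $0$ in both cases.

\emph{Step 4: $|b_k||\tau_k|\ll X^2$ for $k>j$.} Let $H$ be the side on which $j$ is closed, and let $i\ge j$ be the last index of its block. On the other side $j$ is open, so there $\mu_k^0+\Delta p_k\le CX$ for all $k>j$.

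If $j<k\le i$, then $m_k\ge ca_j\gg X$ and $g_k\le CX$. If $k=i+1$, then $g_k\ge ca_j\gg X$ and $m_k\le CX$. In both cases \eqref{contrast} applies again.

Finally let $k>i+1$. Then $g_k\le CX$, so $|b_k|\le CX$ by \eqref{mass}. It remains to show that $|\tau_k|\ll X$, and we compute $\tau_k$ on $H$. In $H\setminus\Lambda_{i+1}$, both $\mu_k$ and $\mu_k^0$ are at most $Ca_{i+2}\ll X$. On $D=\Sp\cap H\cap\Lambda_{i+1}$ we have $(GF)_{i+1}\ge ca_j$. Hence $\int_Dt^2\le CX^2/a_j^2\to0$, and so $|D|\to0$. It follows that
$$|\tau_k|\le Ca_{i+2}+2X|D|^{1/2}\ll X.$$

We have shown that $\Theta\ll X^2$. This contradicts Proposition \ref{stab}.
\end{proof}

\begin{ex}
Let $f_j=\eta^j$ with $\eta$ as in Theorem \ref{T1}. For $I\subset\{1,\dots,N-1\}$ and a unit vector $e$, the function
$$w=\tfrac12(x\cdot e)_+^2\,g^I+\tfrac12(x\cdot e)_-^2\,g^{I^c}$$
is a connected cone. By the theorem there are no others. So, up to rotations and the addition of a common quadratic form to the membranes, there are exactly $2^{N-2}$ connected cones in $\R^d$.
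\end{ex}

\section{Rigidity of standard cones for general forces}

In this section the constants may depend on the forces. Fix signs $\sigma_k\in\{\pm1\}$ and let $I^\pm=\{k:\sigma_k=\pm1\}$. Define $\mu^0$, $p$, $m_k$ and $g_k$ as in Section 3. Then
$$\mu_k^0=m_k\chi_{\{\sigma_kt>0\}},\qquad p_k=\tfrac12g_k(\sigma_kt)_-^2,\qquad m_k,g_k>0.$$

\begin{defi}
A \emph{profile} is a solution $(W,\nu)$ of \eqref{sys} on $\R$ whose contact sets are half-lines of the form $\{s:\sigma_k(s-\gamma_k)\ge0\}$. We put $\gamma=\max_k|\gamma_k|$, and we define $\beta_k$ and $M_k$ by
$$\int_\R(\nu_k-\mu_k^0)\,ds=-\sigma_km_k\beta_k,\qquad M_k=\int_\R s\,(\nu_k-\mu_k^0)\,ds.$$
\end{defi}

Note that $\nu=\mu^0$ for $|s|>\gamma$. Let $B'$ be the unit ball of $\R^{d-1}$. We call a function $\phi$ on $B'$ \emph{balanced} if $\int_{B'}\phi(y)\,y\,dy=0$. Even functions are balanced.

\begin{prop}\label{line}
Let $(W^y)_{y\in B'}$ be a measurable family of profiles with $\gamma\in L^3(B')$. Suppose that every $\beta_k$ is linear in $y$ and that every $M_k$ is balanced. Then there is a vector $B$ such that $W^y(s)=p(s-B\cdot y)$ for a.e.\ $y$.
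\end{prop}

\begin{proof}
In this proof the integrals are taken over $\R$. For a profile, set
$$\lambda_k(s)=\frac1{m_k}\int_{\gamma_k}^s\nu_k,\qquad\zeta_k=s-\beta_k-\lambda_k.$$
The function $\lambda_k$ is strictly increasing on the $k$th contact set and vanishes outside it, so $\sigma_k\lambda_k\ge0$. By the definition of $\beta_k$, the function $\zeta_k$ vanishes for large $\sigma_ks$. For $l=k\pm1$ in $\{1,\dots,n\}$, put
$$\phi_{kl}=\begin{cases}\zeta_k-\zeta_l&\text{if }\sigma_l=\sigma_k,\\ \lambda_l&\text{if }\sigma_l\ne\sigma_k.\end{cases}$$
The equation for $p$ says that $2m_k-a_k$ is the sum of the $m_l$ with $l=k\pm1$ and $\sigma_l=\sigma_k$. Integrating \eqref{sys} from $\sigma_k\infty$, we therefore get
\begin{equation}\label{Wprime}
W_k'=a_k\zeta_k+\sum_{l=k\pm1}m_l\phi_{kl}.
\end{equation}
All the integrals below are bounded by $C(1+\gamma^3)$, and so are integrable in $y$. For a pair of adjacent indices $k,l$ we write $\delta=\beta_l-\beta_k$.

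\emph{Step 1: the functions $v_k=\int\zeta_k\,d\lambda_k$ and $\theta_{kl}=\int\phi_{kl}\,d\lambda_k$ are balanced.} A direct computation gives $v_k=M_k/m_k+\sigma_k\beta_k^2/2$, which is balanced. If $\sigma_k=\sigma_l$, then $\lambda_k-\lambda_l=\delta-\phi_{kl}$, and so $\theta_{kl}+\theta_{lk}=\sigma_k\delta^2/2$. If $\sigma_k\ne\sigma_l$, then $\theta_{kl}+\theta_{lk}=0$. In both cases the sum is balanced. Finally, $W_k'\,d\lambda_k=0$ and \eqref{Wprime} give
$$a_kv_k+\sum_{l=k\pm1}m_l\theta_{kl}=0.$$
Starting from $k=1$, we find in turn that $\theta_{12},\theta_{21},\theta_{23},\dots$ are balanced.

\emph{Step 2: a cubic identity.} The measure
$$T_k=2\zeta_k\,d\lambda_k+\lambda_k\,d\zeta_k$$
is supported in a compact part of $\{W_k=0\}$. Hence $\sum_km_k\int W_k'\,T_k=0$. Integration by parts gives $\int\zeta_kT_k=\frac32\int\zeta_k^2\,d\lambda_k$. So by \eqref{Wprime},
\begin{equation}\label{cubic}
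\frac32\sum_{k=1}^na_km_k\int\zeta_k^2\,d\lambda_k+\sum_{k=1}^{n-1}m_km_{k+1}S_{k,k+1}=0,
\end{equation}
where $S_{kl}=\int(\phi_{kl}T_k+\phi_{lk}T_l)$.

Suppose that $\sigma_k=\sigma_l$. Write $\phi=\phi_{kl}$ and $D=\lambda_k-\lambda_l=\delta-\phi$, and let $\bar\lambda=\frac12(\lambda_k+\lambda_l)$ and $\bar\zeta=\frac12(\zeta_k+\zeta_l)$. Then
\begin{align*}
\phi\,(T_k-T_l)&=\phi\,\big(2\phi\,d\bar\lambda+2\bar\zeta\,dD+D\,d\bar\zeta+\bar\lambda\,d\phi\big)\\
&=\tfrac32\phi^2\,d\bar\lambda+\delta\,\bar\zeta\,dD+d\big(\tfrac12\bar\lambda\phi^2+\phi D\bar\zeta\big).
\end{align*}
The last bracket has compact support, and $v_k-v_l=\int(\phi\,d\bar\lambda+\bar\zeta\,dD)$. Thus
\begin{equation}\label{same}
S_{kl}=\frac32\int\phi^2\,d\bar\lambda+\delta\Big(v_k-v_l-\frac{\theta_{kl}-\theta_{lk}}2\Big).
\end{equation}

Suppose that $\sigma_k\ne\sigma_l$. Write $T_k=2(s-\beta_k)\,d\lambda_k+\lambda_k\,ds-3\lambda_k\,d\lambda_k$, and similarly for $T_l$. The product $\lambda_k\lambda_l$ is non-positive and has compact support. Integrating $s\,d(\lambda_k\lambda_l)$ by parts, we get
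\begin{equation}\label{opp}
S_{kl}=3\int|\lambda_k\lambda_l|\,d(\lambda_k+\lambda_l)+2\delta\,\theta_{kl}.
\end{equation}

\emph{Step 3: conclusion.} We integrate \eqref{cubic} over $B'$. Since $\delta$ is linear in $y$, the last terms of \eqref{same} and \eqref{opp} drop out by Step 1. All the remaining terms are non-negative, so each of them vanishes for a.e.\ $y$.

From $\int\zeta_k^2\,d\lambda_k=0$ we get $\lambda_k=s-\beta_k$ on the contact set, and so $\gamma_k=\beta_k$. The vanishing of the integral in \eqref{same} then gives $\delta=0$. The vanishing of the integral in \eqref{opp} gives $\sigma_k\delta\le0$ for a.e.\ $y$, and hence $\delta=0$ by linearity. So all the $\gamma_k$ are equal to one linear function $B\cdot y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that the $k$th contact set of the limit is null. By \eqref{inactive} and \eqref{iso}, the cones of the sequence satisfy $0=\int\mu_kw_k\ge(\frac{a_k}{2d}-o(1))\int\mu_k$, so eventually $\mu_k\equiv0$. By Remark \ref{split} we may therefore assume that the limit is connected. Suppose that infinitely many of the cones are not standard, and pass to these.

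After rotations tending to the identity, $\int w_1x$ is a multiple of the normal $e$ to the free boundary of the limit. Then $b_1=0$. All the tilts tend to $0$, so $0<X\to0$. It follows that $I^\pm$ are eventually the index sets of the limit. Let $\sigma_k$ be the corresponding signs, and set
$$r=X^{2/3}.$$
By Lemma \ref{cross}, $|b_k|\le Cr$ and $|\tau_k|\le Cr^2$. Let $\hat b_k=\lim b_k/r$. It suffices to prove that all $\hat b_k=0$, for then $\Theta\ll r^3=X^2$, contrary to Proposition \ref{stab}.

\emph{Step 1: rescaling.} On the hemisphere $\{\sigma_kt>0\}$ we have $w_k=p_k=0$ outside a set of measure $o(1)$. Where this holds, the quadratic form $q_k+\sigma_kt\,b_k\cdot x'$ equals $-E_k$. So its coefficients are $O(X)$, and we may absorb it into $E_k$. This gives
$$w_k=p_k+2(\sigma_kt)_-\,b_k\cdot x'+E_k,$$
where $E$ still satisfies \eqref{EX}. For $y\in B'$ and $|s|<1/r$ define
$$\tilde w(y,s)=r^{-2}w(y+rse),\qquad\tilde\mu(y,s)=\mu(y+rse),$$
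$$\psi_k=\partial_s\Big(\tilde w_k-p_k(s)-2(\sigma_ks)_-\frac{b_k\cdot y}{r}\Big).$$
Since $X^2=r^3$, the definition of $X$ and \eqref{EX} give
\begin{equation}\label{scaled}
\iint\big(s^2|\tilde\mu-\mu^0|^2+|\psi|^2+|\nabla_y\psi|^2\big)\,ds\,dy\le C.
\end{equation}
Since $\Delta'w=\Delta'E$, they also give
\begin{equation}\label{error}
\iint|\partial_{ss}\tilde w-a+G\tilde\mu|^2\,ds\,dy\le Cr^2.
\end{equation}
Moreover $|\partial_{ss}\tilde w|\le C$. Hence $\partial_s\tilde w$ is bounded in $H^1(B'\times(-R,R))$ for each $R$. We pass to a subsequence such that, for a.e.\ $y$, the functions $\partial_s\tilde w(y,\cdot)$ converge locally uniformly, and the inner integral in \eqref{error} tends to $0$. For such $y$, the functions $\tilde\mu(y,\cdot)$ converge weakly-$*$ to some $\nu^y$.

\emph{Step 2: the limit is a family of profiles.} By Fatou's lemma, for a.e.\ $y$ the inner integral in \eqref{scaled} is bounded along a further subsequence, which may depend on $y$. Then each $\tilde w_k(y,\cdot)$ has a zero in a fixed bounded interval. So along this subsequence $\tilde w(y,\cdot)$ converges to a function $W^y$, and $(W^y,\nu^y)$ solves \eqref{sys} on $\R$ with the limiting forces. Since $\min W_k^y=0$, the function $W^y$ is determined by its derivative, and it is measurable in $y$.

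Each $W_k^y$ is convex, so its zero set is an interval. Since $\int s^2|\nu^y-\mu^0|^2\,ds<\infty$, the solution $W^y$ is a profile. Between $0$ and $\gamma_k$ we have $|\nu_k^y-\mu_k^0|\ge c$. So \eqref{scaled} gives $\gamma\in L^3(B')$.

The limit of $\psi(y,\cdot)$ is square integrable and constant near $\pm\infty$, so it vanishes there. Integrating its derivative over $\R$, we find
\begin{equation}\label{slope}
2\hat b_k\cdot y=\sum_lG_{kl}\,\sigma_lm_l\,\beta_l(y).
\end{equation}
Thus every $\beta_l$ is linear in $y$.

\emph{Step 3: conclusion.} By \eqref{iso} and homogeneity, $\int_{B_1}F\,t\,x'\,dx=0$. In the new variables,
$$\iint_{\{|y|^2+r^2s^2<1\}}s\,(\tilde\mu_k-\mu_k^0)\,y\,ds\,dy=0.$$
Now $|\tilde\mu-\mu^0|$ is either $0$ or at least $c$. So by \eqref{scaled}, the region $\{|s|>R\}$ contributes at most $C/R$ to this integral. Passing to the limit, we see that every $M_k$ is balanced.

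Proposition \ref{line} gives $W^y=p(\cdot-B\cdot y)$, and then \eqref{slope} becomes $2\hat b_k=\sigma_kg_kB$. Since $\hat b_1=0$, all the $\hat b_k$ vanish. This proves the first assertion. The second follows from it and from the compactness noted after \eqref{nd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Otherwise there is a sequence of non-standard cones which satisfy the hypothesis with a fixed $e$ and with $\delta\to0$. A subsequence converges to a cone $w$. On a connected set which does not meet $\Gamma_k$, the $k$th gap is either positive or identically zero. Hence, for each $k$, the limit has a side on which either $\mu_k\equiv0$ or $w_k\equiv0$.

In the first case $\tau_k=0$ by \eqref{oneside}. In the second case $(G\mu)_k$ is constant on that side, so $(G\tau)_k=0$ by \eqref{oneside}. Therefore $\sum_k\tau_k\cdot(G\tau)_k=0$. Since $G$ is positive definite, all the moments vanish. By Proposition \ref{stab} the cone $w$ is standard, and this contradicts Theorem \ref{T2}.
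\end{proof}

\begin{thebibliography}{SY3}

\bibitem[Caf]{Caf} L. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. 4 (1998), 383--402.

\bibitem[CKS]{CKS} L. Caffarelli, L. Karp, H. Shahgholian, \emph{Regularity of a free boundary with application to the Pompeiu problem}, Ann. of Math. 151 (2000), 269--292.

\bibitem[CV]{CV} M. Chipot, G. Vergara-Caffarelli, \emph{The $N$-membranes problem}, Appl. Math. Optim. 13 (1985), 231--249.

\bibitem[Ma]{Ma} K. Ma, \emph{The Alt--Phillips multiple membrane free boundary problem}, arXiv:2611.11736.

\bibitem[SY1]{SY1} O. Savin, H. Yu, \emph{On the multiple membranes problem}, J. Funct. Anal. 277 (2019); arXiv:1801.05523.

\bibitem[SY2]{SY2} O. Savin, H. Yu, \emph{Free boundary regularity in the triple membrane problem}, Ars Inven. Anal. (2021), Paper No. 3; arXiv:2002.10628.

\bibitem[SY3]{SY3} O. Savin, H. Yu, \emph{Free boundary regularity in the multiple membrane problem in the plane}, J. Reine Angew. Math. (2023); arXiv:2109.10182.

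\end{thebibliography}

\end{document}
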